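\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\MM}{\mathcal M}
\newcommand{\rr}{\mathbf r}
\newcommand{\tl}{\triangleleft}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\lgd}{l.gldim}
\DeclareMathOperator{\rgd}{r.gldim}
\DeclareMathOperator{\Ext}{Ext}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmq}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Cohomological dimension via the smash product]{Cohomological dimension of
braided Hopf algebras via the smash product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the following theorem of Bichon and Nguyen: if $A$ is a
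Hopf algebra in the category of comodules over a cosemisimple coquasitriangular
Hopf algebra $H$, then the Hochschild cohomological dimension of $A$ is equal to
both global dimensions and to the projective dimensions of both trivial modules.
Tensoring an arbitrary projective resolution of the trivial module with the smash
product $H\#A$ gives a projective resolution of the $A$-bimodule $H\#A$, and $A$ is
a direct summand of this bimodule. We also show that cosemisimplicity can be
replaced by finiteness of the Hochschild dimension, and that it cannot simply be
omitted.
\end{abstract}

\maketitle

\section{Introduction}

The Hochschild cohomological dimension $\cd(A)$ of an algebra $A$ over a field $k$
bounds its global dimensions from above. When $A$ has an augmentation
$\varepsilon$, the projective dimensions of the trivial modules
${}_\varepsilon k$ and $k_\varepsilon$ bound them from below, and are usually much
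easier to compute. One would therefore like to know when
\begin{equation}\label{eq:main}
\cd(A)=\lgd(A)=\rgd(A)=\pd_A({}_\varepsilon k)=\pd_{A^{\op}}(k_\varepsilon).
\end{equation}
These equalities are known for the following algebras.
\begin{enumerate}
\item Connected graded algebras \cite{Ber05}.
\item Ordinary Hopf algebras \cite{GK93}; see also the appendix of \cite{WYZ17}.
\item Hopf algebras in the braided category $\MM^H$ of comodules over a
cosemisimple coquasitriangular Hopf algebra $H$. This is the main theorem of Bichon
and Nguyen \cite[Theorem 3.5]{BN}.
\end{enumerate}

This note gives a new proof of (3), see Theorem \ref{thm:main}. The proof in
\cite{BN}, the only one we know of, works with modules and bimodules internal to
$\MM^H$. It constructs an adjunction between them by graphical calculus, compares
the resulting $\Ext$ spaces, and returns to ordinary modules and bimodules by means
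of further adjunctions and the theory of separable functors. The detour is needed
because an ordinary $A$-module carries no coaction, so that it cannot be braided
with $A$.

We use ordinary modules and bimodules throughout. For the smash product $B=H\#A$ we
prove that
\[
\cd(A)\ \leq\ \pd_{A^e}(B)\ \leq\ \pd_A({}_\varepsilon k).
\]
The first inequality holds because the Haar functional of $H$ projects $B$ onto
$A$. The second holds because $V\mapsto V\otimes B$ is an exact functor from modules
to bimodules that sends $k$ to $B$ and $A$ to a free bimodule. The braiding enters
only in checking that one map $A\to A\otimes B$ is multiplicative. No result of
\cite{BN} is used.

The ingredients have precedents. The map $A\to A\otimes B$ is the restriction of the
coproduct of the Radford--Majid bosonization \cite{Rad85,Maj94}, although we do not
need to know that $B$ is a Hopf algebra. The closest earlier work is that of
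Kr\"ahmer \cite{Kra12}. He extends the method of \cite{GK93} to coideal subalgebras,
and our second inequality is an elementary form of the change of rings in
\cite[Section 2.4]{Kra12}. The idea of splitting a coideal subalgebra off the
ambient Hopf algebra as a bimodule appears in his smoothness criterion. Bichon and
Nguyen apply Kr\"ahmer's work to $A\subset H\#A$ in \cite[Section 5.4]{BN}, for the
twisted Calabi--Yau property. Our observation is that the same inclusion proves their
dimension theorem directly.

Section \ref{sec:prelim} fixes the notation and Section \ref{sec:proof} contains
the proof. Section \ref{sec:beyond}, which is not needed for the proof, treats
arbitrary coquasitriangular $H$: the equalities \eqref{eq:main} still hold if
$\cd(A)$ is finite, and they fail for a braided Hopf algebra structure on the
quadric cone.

\section{Preliminaries}\label{sec:prelim}

We refer to \cite{KS97,Mon93} for Hopf algebras. The field $k$ is arbitrary, and
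$\otimes$ means $\otimes_k$.

\subsection{Braided Hopf algebras in comodule categories}
Let $(H,\rr)$ be a coquasitriangular Hopf algebra. Thus $\rr:H\otimes H\to k$ is
convolution invertible and satisfies
\begin{gather}
\rr(hl,m)=\rr(h,m_{(1)})\rr(l,m_{(2)}),\qquad
\rr(h,lm)=\rr(h_{(1)},m)\rr(h_{(2)},l),\label{eq:r1}\\
\rr(h_{(1)},l_{(1)})\,h_{(2)}l_{(2)}=l_{(1)}h_{(1)}\,\rr(h_{(2)},l_{(2)}).
\label{eq:r2}
\end{gather}
It follows that $\rr(1,h)=\rr(h,1)=\varepsilon(h)$ and that the antipode $S_H$ is
bijective \cite[Section 10.1]{KS97}. The category $\MM^H$ of right $H$-comodules has
the braiding $c(v\otimes w)=\rr(v_{(1)},w_{(1)})\,w_{(0)}\otimes v_{(0)}$.

A \emph{Hopf algebra in $\MM^H$} is a right $H$-comodule algebra $A$, with coaction
$\rho(a)=a_{(0)}\otimes a_{(1)}$, equipped with colinear maps
$\Delta(a)=a_{[1]}\otimes a_{[2]}$, $\varepsilon$ and $S_A$. These satisfy the usual
Hopf algebra axioms, except that the multiplicativity of $\Delta$ is twisted by $c$.
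Putting $a\tl h=\rr(a_{(1)},h)\,a_{(0)}$, the twisted axiom reads
\begin{equation}\label{eq:mult}
\Delta(ab)=a_{[1]}b_{[1](0)}\otimes (a_{[2]}\tl b_{[1](1)})\,b_{[2]}.
\end{equation}
The left-right symmetry of this definition takes the following form.

\begin{lemma}\label{lem:mirror}
If $A$ is a Hopf algebra in $\MM^H$, then the ordinary opposite algebra $A^{\op}$,
with the same counit, is a Hopf algebra in $\MM^{H^{\op}}$, where $H^{\op}$ carries
the form $\rr'(h,l)=\rr(l,h)$.
\end{lemma}

\begin{proof}
The bialgebra $H^{\op}$ has antipode $S_H^{-1}$. Passing from $(H,\rr)$ to
$(H^{\op},\rr')$ exchanges the two identities \eqref{eq:r1} and preserves
\eqref{eq:r2}. Keep $\rho$, $\varepsilon$ and $S_A$, put
$\Delta'(a)=a_{[2]}\otimes a_{[1]}$, and write $a\cdot b=ba$. The axioms that do not
involve the braiding are clearly preserved. Flipping the two factors in the formula
\eqref{eq:mult} for $\Delta(ba)$ gives
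\[
\Delta'(a\cdot b)=\rr'(a_{[1](1)},b_{[2](1)})\;
a_{[2]}\cdot b_{[2](0)}\otimes a_{[1](0)}\cdot b_{[1]},
\]
which is \eqref{eq:mult} for $\Delta'$.
\end{proof}

\subsection{The smash product}
By \eqref{eq:r1}, the operation $\tl$ makes $A$ a right $H$-module algebra. We may
therefore form the usual smash product $B=H\#A$ \cite[Section 4.1]{Mon93}. This
algebra contains $H$ and $A$ as subalgebras, multiplication $H\otimes A\to B$ is
bijective, and
\begin{equation}\label{eq:smash}
ah=h_{(1)}(a\tl h_{(2)})\qquad (a\in A,\ h\in H).
\end{equation}
We regard $B$ as an $A$-bimodule by multiplication.

\subsection{Projective dimensions}\label{sub:pd}
We write $\pd_{A^e}$ for the projective dimension of $A$-bimodules, so that
$\cd(A)=\pd_{A^e}(A)=\cd(A^{\op})$. A projective bimodule resolution $P_*\to A$
splits as a complex of right modules. Hence, for every left module $N$, the complex
$P_*\otimes_AN$ is a resolution of $N$ by direct summands of direct sums of copies
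of $A\otimes N$. This gives the standard inequalities
\begin{equation}\label{eq:easy}
\pd_A({}_\varepsilon k)\leq\lgd(A)\leq\cd(A).
\end{equation}

\section{The smash product as a bimodule and projective dimensions}\label{sec:proof}

In this section $H$ is a coquasitriangular Hopf algebra, $A$ is a Hopf algebra in
$\MM^H$, and $B=H\#A$. We give $A\otimes B$ the ordinary tensor product algebra
structure, and view $\rho$ as an algebra map $A\to A\otimes H\subset A\otimes B$.

\begin{lemma}\label{lem:delta}
The map
\[
\delta:A\longrightarrow A\otimes B,\qquad \delta(a)=\rho(a_{[1]})(1\otimes a_{[2]}),
\]
is an algebra map, and $(\varepsilon\otimes\id)\delta(a)=a$ for all $a\in A$.
\end{lemma}

\begin{proof}
By \eqref{eq:smash} we have
$(1\otimes a)\rho(b)=b_{(0)}\otimes b_{(1)}(a\tl b_{(2)})
=\rho(b_{(0)})(1\otimes a\tl b_{(1)})$.
Therefore
\[
\delta(a)\delta(b)=\rho(a_{[1]}b_{[1](0)})
\bigl(1\otimes (a_{[2]}\tl b_{[1](1)})\,b_{[2]}\bigr),
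\]
which is $\delta(ab)$ by \eqref{eq:mult}. Clearly $\delta(1)=1\otimes1$. The last
assertion follows from the counit axiom, since
$(\varepsilon\otimes\id)\rho(a)=\varepsilon(a)1$ by colinearity of $\varepsilon$.
\end{proof}

\begin{prop}\label{prop:bound}
We have $\pd_{A^e}(B)\leq\pd_A({}_\varepsilon k)$.
\end{prop}

\begin{proof}
If $V$ is a left $A$-module, then $V\otimes B$ is a left $A\otimes B$-module. By
Lemma \ref{lem:delta} it becomes an $A$-bimodule $T(V)$ under
\[
a\cdot(v\otimes x)\cdot b=\delta(a)(v\otimes xb),
\]
and $T({}_\varepsilon k)=B$. The functor $T$ is exact and commutes with direct sums.

We claim that $T(A)$ is a free bimodule. The map
\[
\beta:A\otimes B\longrightarrow T(A),\qquad a\otimes x\longmapsto\delta(a)(1\otimes x),
\]
is a bimodule map from the free bimodule $A\otimes B=A\otimes H\otimes A$. It is the
composite of the linear maps
\[
a\otimes x\longmapsto a_{[1]}\otimes a_{[2]}x\qquad\text{and then}\qquad
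a\otimes x\longmapsto a_{(0)}\otimes a_{(1)}x .
\]
By the antipode axioms, these have the respective inverses
\[
a\otimes x\longmapsto a_{[1]}\otimes S_A(a_{[2]})x\qquad\text{and}\qquad
a\otimes x\longmapsto a_{(0)}\otimes S_H(a_{(1)})x .
\]
So $\beta$ is an isomorphism. It follows that $T$ preserves projectives, and hence
turns a projective resolution of ${}_\varepsilon k$ into a projective bimodule
resolution of $B$ of the same length.
\end{proof}

\begin{prop}\label{prop:split}
If $H$ is cosemisimple, then $A$ is a direct summand of the $A$-bimodule $B$.
\end{prop}

\begin{proof}
By cosemisimplicity, the subcomodule $k1\subset H$ has a colinear retraction (the
Haar functional). This is a linear form $\lambda$ with $\lambda(1)=1$ and
$\lambda(h_{(1)})h_{(2)}=\lambda(h)1$. Define $E:B\to A$ by $E(hb)=\lambda(h)b$ for
$h\in H$ and $b\in A$. Then $E$ is right $A$-linear and restricts to the identity on
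$A$. It is also left $A$-linear, since \eqref{eq:smash} gives
\[
E(ahb)=\lambda(h_{(1)})(a\tl h_{(2)})\,b=\lambda(h)\,ab=aE(hb).\qedhere
\]
\end{proof}

\begin{theorem}[Bichon--Nguyen]\label{thm:main}
Let $H$ be a cosemisimple coquasitriangular Hopf algebra and let $A$ be a Hopf
algebra in $\MM^H$. Then, in $\mathbb N\cup\{\infty\}$,
\[
\cd(A)=\lgd(A)=\rgd(A)=\pd_A({}_\varepsilon k)=\pd_{A^{\op}}(k_\varepsilon).
\]
\end{theorem}

\begin{proof}
By \eqref{eq:easy}, Proposition \ref{prop:split} and Proposition \ref{prop:bound},
\[
\pd_A({}_\varepsilon k)\leq\lgd(A)\leq\cd(A)\leq\pd_{A^e}(B)
\leq\pd_A({}_\varepsilon k),
\]
so all these numbers are equal. The coalgebra $H^{\op}=H$ is cosemisimple, so by
Lemma \ref{lem:mirror} the same conclusion holds for $A^{\op}$. It reads
$\pd_{A^{\op}}(k_\varepsilon)=\rgd(A)=\cd(A)$.
\end{proof}

\begin{rmq}
In Lemma \ref{lem:delta} and Propositions \ref{prop:bound} and \ref{prop:split},
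the form $\rr$ serves only to provide a module algebra structure $\tl$ satisfying
\eqref{eq:mult}. The equalities $\cd(A)=\lgd(A)=\pd_A({}_\varepsilon k)$ therefore
hold, with the same proof, for every Hopf algebra $A$ in the category of right-right
Yetter--Drinfeld modules over a cosemisimple Hopf algebra.
\end{rmq}

\section{The role of cosemisimplicity}\label{sec:beyond}

\subsection{The finite case}
Cosemisimplicity was used only to get $\cd(A)\leq\pd_{A^e}(B)$. This inequality is
automatic when $\cd(A)$ is finite. A comparable phenomenon for Hopf--Galois objects
is treated in \cite{Bic26}, where the functor analogous to $T$ is also used.

\begin{prop}\label{prop:finite}
Let $A$ be a Hopf algebra in $\MM^H$, where $H$ is any coquasitriangular Hopf
algebra. If $\cd(A)$ is finite, then \eqref{eq:main} holds.
\end{prop}

\begin{proof}
Let $d=\cd(A)$. The bimodule $N=B/A\simeq (H/k1)\otimes A$ is free as a right
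module, so $A\otimes N$ is a free bimodule. The resolution $P_*\otimes_AN$ of
Subsection \ref{sub:pd} then shows that $\pd_{A^e}(N)\leq d$. Choose a bimodule $M$
with $\Ext^d_{A^e}(A,M)\neq0$. The exact sequence
\[
\Ext^d_{A^e}(B,M)\longrightarrow\Ext^d_{A^e}(A,M)\longrightarrow
\Ext^{d+1}_{A^e}(N,M)=0
\]
gives $d\leq\pd_{A^e}(B)$. We conclude as in the proof of Theorem \ref{thm:main}.
\end{proof}

\subsection{Example: the quadric cone}
Assume that $\operatorname{char}k\neq2$. Let $H$ be the eight-dimensional Hopf
algebra $E(2)$. It is generated by pairwise anticommuting elements $g,x,y$ with
$g^2=1$ and $x^2=y^2=0$, and
\[
\Delta(g)=g\otimes g,\qquad \Delta(x)=1\otimes x+x\otimes g,\qquad
\Delta(y)=1\otimes y+y\otimes g .
\]
By \cite[Section 1.2]{CC04}, it has a coquasitriangular structure with
$\rr(g,g)=-1$ and $\rr(x,y)=\rr(y,x)=1$, which vanishes on the other six pairs of
generators.

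\begin{prop}
The commutative algebra $A=k[s,t,w]/(w^2-s-st)$ is a Hopf algebra in $\MM^H$ with
$s,t,w$ primitive. It satisfies
\[
\pd_A({}_\varepsilon k)=2\qquad\text{and}\qquad \lgd(A)=\cd(A)=\infty .
\]
\end{prop}

\begin{proof}
Put $\rho(s)=s\otimes1$, $\rho(t)=t\otimes 1$ and
$\rho(w)=w\otimes g+s\otimes x+t\otimes y$. These formulas make the span of $s,t,w$
a comodule. Since $\rho(w)^2=w^2\otimes1$, they make $A$ a comodule algebra. The
subalgebra $R=k[s,t]$ is coinvariant, so $R\otimes R$ is central for the braided
product on $A\otimes A$. Moreover $c(w\otimes w)=-w\otimes w+s\otimes t+t\otimes s$.
Giving $R$ its usual Hopf algebra structure with $s,t$ primitive, we obtain in the
braided product
\[
(w\otimes1+1\otimes w)^2=w^2\otimes1+1\otimes w^2+s\otimes t+t\otimes s
=\Delta(s+st).
\]
Hence $\Delta$ extends to an algebra map on $A$ with $w$ primitive, and
$\varepsilon$ extends by $\varepsilon(w)=0$. Colinearity, coassociativity and the
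counit axiom hold on generators, hence on $A$. Finally $A=R\oplus Rw$, and
$S_A(f+f'w)=S_R(f)-S_R(f')w$ is colinear. It is an antipode because
$\Delta(fw)=f_{[1]}w\otimes f_{[2]}+f_{[1]}\otimes f_{[2]}w$ for $f\in R$.

The counit is evaluation at the point $(s,t,w)=(0,0,0)$ of the surface
$w^2=s(1+t)$. This point is regular, whereas $(0,-1,0)$ is singular. The residue
field at a closed point of a surface has projective dimension $2$ if the point is
regular, and infinite projective dimension otherwise \cite[\S19]{Mat86}. Together
with \eqref{eq:easy}, this gives the stated dimensions.
\end{proof}

Thus Theorem \ref{thm:main} does not extend to all coquasitriangular Hopf algebras,
even finite-dimensional ones.

\end{document}
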